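\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tq}{\tilde q}
\newcommand{\tot}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Determinant Formula for the
Quantum Knizhnik--Zamolodchikov Equation with $|q|=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
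\noindent
The determinant formula of Miwa and Takeyama is derived from one residue
computation and a commutation relation for operators on symmetric polynomials.
The proof uses neither the $R$-matrix nor a prior evaluation of a Selberg type
integral.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the determinant formula of Miwa and Takeyama
\cite[Theorem 6.1]{MT}. The formula concerns a square matrix of $l$-fold
integrals which solves the quantum Knizhnik--Zamolodchikov ($q$KZ) equation for
$U_q(\widehat{sl}_2)$ at $|q|=1$. It writes the determinant as a product of
double sine functions of the spectral parameters $\beta_1,\ldots,\beta_n$, the
weights $\La_1,\ldots,\La_n$ and an exponent $\mu$.

The proof in \cite{MT} is modelled on those of Tarasov and Varchenko
\cite{TV1,TV2}. The $q$KZ equation and the spectral decomposition of the
$R$-matrix give the dependence on the $\beta_m$. The limit
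$\beta_1\ll\cdots\ll\beta_n$ reduces the remaining factor to Selberg type
integrals, that is, to the case $n=1$. These are evaluated by a second pair of
difference equations and a second limit, now in $\mu$, and the results are
multiplied together.

We keep the $\beta_m$ fixed and vary only $\mu$, for all $n$ at once. This plan
has precedents. Recurrences in the exponent were used for the Selberg integral by
Aomoto \cite{A}, and for $n=1$ the plan is that of \cite[Section 5]{MT}. Tarasov
\cite{T} points it out in a rational case, where the equation in $\mu$ is
differential. The closest work is that of Ito and Noumi \cite{IN1}, who carry it
out for Jackson integrals with $0<|q|<1$. The laborious step there is the
difference equation for the determinant. It is obtained by constructing a
difference system for the whole matrix with the help of interpolation polynomials
\cite[Sections 4, 5 and Appendices A, B]{IN1}.

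Our main simplification is that this system is never needed. The integrands at
$\mu$ and at the shifted $\mu$ span the kernels of two maps $\ve_\infty,\ve_0$,
which send one variable of a symmetric polynomial to $\infty$ and to $0$. The
integrals vanish on the image of an operator $\nabla$. By linear algebra, the
ratio of the two determinants is a constant times
$\det(\ve_0\nabla)/\det(\ve_\infty\nabla)$. A one-line commutation relation gives
all the eigenvalues of $\ve_0\nabla$ and $\ve_\infty\nabla$, and the constant
does not have to be computed. Everything else in the formula, including the
dependence on the $\beta_m$, is read off from the leading residues as
$\Im\mu\to+\infty$.

Three ingredients are borrowed, although we prove what we need about them. The
operator $\nabla$ is the usual symmetrized coboundary of Aomoto's $q$-difference
de Rham theory (compare \cite[Section 3]{IN2}). The induction on eigenvalues is
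the one Stanley uses for differential posets \cite{S}. The triangularity of weight
functions at strings of poles appears in \cite{TV2}. The only results we quote are
standard properties of the double sine function.

Section 2 defines the integrals. Section 3 finds the asymptotics of the
determinant, and Section 4 its difference equation. The formula is stated and
deduced in Section 5. The facts on the double sine function are listed in the
Appendix.

\section{The hypergeometric integrals}

Fix integers $n,l\ge1$ and real parameters $\rho,\la>0$, $\La_m<0$ and $\beta_m$
$(1\le m\le n)$. Put
\begin{gather*}
h=\pi i,\qquad \omega=\frac\pi\rho+\frac\pi\la,\qquad \La=\sum_{m=1}^n\La_m,
\qquad q^a=e^{-\pi ha/\rho},\qquad [k]_q=\frac{q^k-q^{-k}}{q-q^{-1}},\\
x_m=\beta_m-\La_mh,\qquad y_m=\beta_m+\La_mh .
\end{gather*}
Thus $\Im x_m>0>\Im y_m$. A tilde means that $\rho$ and $\la$ are interchanged.
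For instance, $(q\tq)^a=e^{-\omega ha}$.

Let $S_2(z)=S_2(z|\rho,\la)$ be the double sine function, and let
$s(z)=S_2(-iz)$. By the Appendix, the only pole of $1/s(z)$ in
$\Im z>-\min(\rho,\la)$ is a simple pole at $0$, and
\begin{equation}\label{eq:s}
s(z)s(-z)=4\sh\frac{\pi z}\rho\sh\frac{\pi z}\la,\quad
\frac{\sh\frac{\pi z}\rho}{s(z)}=\frac{i}{2s(z+\la i)},\quad
\res_{z=x}\frac{2\pi i}{s(x-z)}=\sqrt{\rho\la}.
\end{equation}

Let $\cZ^n_l$ be the set of $L=(l_1,\ldots,l_n)\in\Z_{\ge0}^n$ with sum $l$. Cut
$\{1,\ldots,l\}$ into consecutive blocks of lengths $l_1,\ldots,l_n$, and let
$\gamma(j)=\gamma^L(j)$ be the number of the block containing $j$. For
$\al=(\al_1,\ldots,\al_l)$ write $\tot\al=\al_1+\cdots+\al_l$ and
\begin{align*}
\Phi&=\prod_{j=1}^l\prod_{m=1}^n\frac1{s(x_m-\al_j)s(\al_j-y_m)}
\prod_{j<k}\frac1{s(\al_j-\al_k+h)s(\al_k-\al_j+h)},\\
g_L&=q^{\sum_{m<m'}l_ml_{m'}}\prod_{j<k}\sh\frac\pi\rho(\al_k-\al_j-h)\\
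&\quad\times\prod_{j=1}^l\Bigl(e^{-\frac\pi\rho(\al_j-x_{\gamma(j)})}
\prod_{m<\gamma(j)}\sh\frac\pi\rho(\al_j-x_m)
\prod_{m>\gamma(j)}\sh\frac\pi\rho(\al_j-y_m)\Bigr),\\
w_L&=\frac1{l!}\sum_{\sigma\in\mathbf S_l}(\operatorname{sgn}\sigma)\,
g_L(\al_{\sigma_1},\ldots,\al_{\sigma_l}).
\end{align*}
The functions $w_L,\tilde w_L$ are the $w_L^{(\rho)},w_L^{(\la)}$ of \cite{MT}.
The determinant in question is
\[
D(\mu)=\det\bigl[I(w_L,\tilde w_{L'})\bigr]_{L,L'\in\cZ^n_l},\qquad
I(f,g)=\int_{\R^l}e^{\mu\tot\al}\,\Phi fg\,d\al_1\cdots d\al_l .
\]
It is symmetric in $\rho$ and $\la$.

For the convergence, let $t_j=\Re\al_j$ and keep the $\Im\al_j$ bounded. By
\eqref{eq:Sasym}, away from their poles the two kinds of factors of $\Phi$ are
\[
O\bigl(e^{-(\omega+2\pi^2\La_m/\rho\la)|t_j|}\bigr)\quad\text{and}\quad
O\bigl(e^{-(\omega-2\pi^2/\rho\la)|t_j-t_k|}\bigr).
\]
Using $|\sh z|\le e^{|\Re z|}$ and then $|t_j-t_k|\le|t_j|+|t_k|$, we get
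\begin{equation}\label{eq:bound}
|\Phi g_L\tilde w_{L'}|\le\mathrm{const}\prod_{j=1}^l
e^{-\omega t_j-(\omega-\theta)|t_j|},\qquad
\theta=\frac{2\pi^2}{\rho\la}(l-1-\La),
\end{equation}
away from the poles of $\Phi g_L$. The estimate is made factor by factor, so it
also holds for the residues taken below. It shows that $D$ is holomorphic in the
strip
\[
\Sigma=\{\mu\in\C:\ \theta<\Re\mu<2\omega-\theta\}.
\]

The exponents in the formula are
\[
d_j=\#\cZ^n_j=\binom{n+j-1}{n-1},\qquad N_1=\binom{n+l-1}n,\qquad
N_2=\binom{n+l-1}{n+1}.
\]
For each $m$, exactly $d_{l-k}$ elements of $\cZ_l^n$ have $l_m\ge k$. The usual
binomial sums give
\begin{equation}\label{eq:count}
\begin{gathered}
\sum_Ll_m=\sum_{j=0}^{l-1}d_j=N_1,\qquad
n\sum_L\binom{l_m}2=\sum_{j=0}^{l-1}jd_j=nN_2,\\
ld_l=nN_1,\qquad \binom l2d_l=\binom{n+1}2N_2 .
\end{gathered}
\end{equation}

In Sections 3 and 4 we suppose that
\begin{equation}\label{eq:generic}
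\beta_1,\ldots,\beta_n\text{ are distinct},\qquad
\min(\rho,\la)>T:=2\pi l(l-\La).
\end{equation}
In particular, $[k]_q$ and $[k]_{\tq}$ are nonzero for $1\le k\le l$. The
restriction is removed in Section 5.

\section{Asymptotics of the determinant in $\mu$}

Throughout this section $\Im\mu\to+\infty$ along a vertical line in $\Sigma$.
Call $x_m+h\Z_{\ge0}$ the $m$-th string. The $n$ strings are disjoint. Set
\[
\xi_L=\bigl(x_1+(l_1-1)h,\ldots,x_1+h,x_1,\ \ldots,\
x_n+(l_n-1)h,\ldots,x_n+h,x_n\bigr)\in\C^l,
\]
and note that $\Im\tot{\xi_L}<T$. Let $\Res_\xi$ denote $(2\pi i)^l$ times the
iterated residue at a point $\xi$, taken first in $\al_l$ and last in $\al_1$.

\begin{prop}\label{prop:tri}
The functions $w_L$ are linearly independent, and
\[
D(\mu)\prod_Le^{-\mu\tot{\xi_L}}\longrightarrow
\prod_L\frac1{l!}\Res_{\xi_L}(\Phi g_L\tilde g_L).
\]
\end{prop}

\begin{proof}
In the region $0\le\Im\al_j\le T$ $(1\le j\le l)$, the singularities of $\Phi$
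are simple poles along $\al_j=x_m$ and $\al_j=\al_k+h$. Both $g_L$ and
$\tilde g_L$ vanish along all of these except
\begin{equation}\label{eq:poles}
\al_j=x_m\quad(m\ge\gamma^L(j)),\qquad \al_j=\al_k+h\quad(k>j).
\end{equation}
Call a point \emph{$L$-admissible} if its coordinates are distinct and every
$\al_j$ satisfies one of the equations \eqref{eq:poles}. Such a point is a
rearrangement of some $\xi_K$. Since $\gamma^L$ is nondecreasing, descending
induction on $j$ shows that $\al_j$ lies on a string of number at least
$\gamma^L(j)$. Hence $\|K\|\ge\|L\|$, where $\|L\|=\sum_j\gamma^L(j)$, and
equality holds only for the point $\xi_L$ itself.

By skew-symmetry, $I(w_L,\tilde w_{L'})=I(g_L,\tilde w_{L'})$. In the latter
integral move the contour of $\al_l$ to $\R+iT$. In each residue so obtained do
the same with $\al_{l-1}$, and so on. When $\al_j$ is moved, the variables
$\al_1,\ldots,\al_{j-1}$ are real and $\al_{j+1},\ldots,\al_l$ are fixed at
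distinct points of the strings. So the poles crossed are the points
\eqref{eq:poles}, and they are simple. Those which coincide with one of
$\al_{j+1},\ldots,\al_l$ are cancelled by the skew-symmetric function
$\tilde w_{L'}$. Thus the process ends at the $L$-admissible points. Every
integral left over has $\Im\tot\al\ge T$ on its contour, and is $O(e^{-T\Im\mu})$
by \eqref{eq:bound}. Therefore
\begin{equation}\label{eq:UV}
I(w_L,\tilde w_{L'})=\sum_KU_{LK}\,e^{\mu\tot{\xi_K}}\,V_{L'K}
+O(e^{-T\Im\mu}).
\end{equation}
Here $V_{LK}=\tilde w_L(\xi_K)$, and $U_{LK}$ is the signed sum of
$\Res_\xi(\Phi g_L)$ over the $L$-admissible rearrangements $\xi$ of $\xi_K$.

In any rearrangement of $\xi_K$, each coordinate is either some $x_m$ or another
coordinate plus $h$. So $\tilde g_L$ vanishes there unless the point is
$L$-admissible. Consequently $U$ and $V$ are both triangular when $\cZ^n_l$ is
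listed by increasing $\|L\|$, and
\[
U_{LL}=\Res_{\xi_L}(\Phi g_L),\qquad V_{LL}=\tilde g_L(\xi_L)/l!.
\]
In each factor $\sh(\pi z/\la)$ of $\tilde g_L(\xi_L)$, either $\Re z\ne0$ or
$z=-kh$ with $2\le k\le l$. So $V$ is invertible by \eqref{eq:generic}. This
shows that the $\tilde w_L$, and by symmetry the $w_L$, are linearly independent.
Finally, multiply the matrix \eqref{eq:UV} on the right by
$({}^tV)^{-1}\operatorname{diag}(e^{-\mu\tot{\xi_K}})$. The product tends to $U$,
and taking determinants gives the stated limit.
\end{proof}

We now evaluate the residues. By the first relation in \eqref{eq:s},
\begin{align*}
\Phi g_L\tilde g_L&=\frac{(q\tq)^{\sum_{m<m'}l_ml_{m'}}}{4^{\binom l2+l(n-1)}}
\prod_{j<k}\frac{s(\al_k-\al_j-h)}{s(\al_k-\al_j+h)}\\
&\quad\times\prod_{j=1}^l\Biggl(
\frac{e^{-\omega(\al_j-x_{\gamma(j)})}}
{s(x_{\gamma(j)}-\al_j)s(\al_j-y_{\gamma(j)})}
\prod_{m<\gamma(j)}\frac{s(\al_j-x_m)}{s(\al_j-y_m)}
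\prod_{m>\gamma(j)}\frac{s(y_m-\al_j)}{s(x_m-\al_j)}\Biggr).
\end{align*}
At $\xi_L$, the prefactor and the exponentials give
\begin{equation}\label{eq:pre}
(q\tq)^{\binom l2}\,4^{-\binom l2-l(n-1)}.
\end{equation}
Each of the other factors involves either one string or two.

\emph{One string.} Let $z$ be the variable to be placed at $x_m+(k-1)h$, the
$k-1$ points below it being already occupied. With $\sigma_j=s(x_m+jh-z)$, the
factors joining $z$ to $x_m$, $y_m$ and those points are
\[
\frac1{\sigma_0\,s(z-y_m)}\prod_{j=0}^{k-2}\frac{\sigma_{j-1}}{\sigma_{j+1}}
=\frac{\sigma_{-1}}{\sigma_{k-2}\,\sigma_{k-1}\,s(z-y_m)}.
\]
The pole comes from $\sigma_{k-1}$. By \eqref{eq:s}, $2\pi i$ times the residue is
\begin{equation}\label{eq:one}
c_{m,k}=\frac{\sqrt{\rho\la}\;s(-kh)}{s(-h)\,s((k-2\La_m-1)h)}
=\frac{\sqrt{\rho\la}\;[k]_q[k]_{\tq}\,S_2(\pi)}
{S_2(k\pi)\,S_2((k-2\La_m-1)\pi)}.
\end{equation}
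This factor occurs for the $d_{l-k}$ indices $L$ with $l_m\ge k$.

\emph{Two strings.} Let $m<m'$, $a=l_m$, $b=l_{m'}$ and $s_k=s(x_{m'}-x_m+kh)$.
The factors joining the two strings are finite and nonzero at $\xi_L$, because
$\beta_m\ne\beta_{m'}$. With $0\le j<a$ and $0\le k<b$, their product is
\begin{equation}\label{eq:two}
\frac{\prod_js(y_{m'}-x_m-jh)}{\prod_ks(x_{m'}-y_m+kh)}\;X(a,b),
\end{equation}
where
\[
X(a,b)=\frac{\prod_ks_k}{\prod_js_{-j}}
\prod_{j,k}\Bigl(\frac{s_{k-j-1}}{s_{k-j}}\cdot\frac{s_{k-j}}{s_{k-j+1}}\Bigr)
=\frac{\prod_ks_{k-a}}{\prod_js_{b-j}}.
\]
Multiply the last expression over all $(a,b)$ with a given sum $e$. The numerator
and the denominator both become $\prod_{u,v\ge0,\,u+v<e}s_{u-v}$. Hence the
factors $X$ cancel in the product over $L$.

Multiplying \eqref{eq:pre}, \eqref{eq:one} and \eqref{eq:two} over $L$, and using
\eqref{eq:count}, which gives in particular
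$\sum_L\tot{\xi_L}=N_1\sum_m\beta_m+(nN_2-N_1\La)h$, we arrive at

\begin{prop}\label{prop:asym}
We have $D(\mu)=c\,E(\mu)\,e^{(\mu-\omega)h(nN_2-N_1\La)}(1+o(1))$, with the
nonzero factors
\begin{align}
c&=\frac{(q\tq)^{\binom n2N_2+N_1\La}}
{4^{n(n-1)N_1+\binom{n+1}2N_2}\,(l!)^{d_l}}
\prod_{m=1}^n\prod_{k=1}^lc_{m,k}^{\,d_{l-k}},\notag\\
E(\mu)&=e^{\mu N_1\sum_m\beta_m}\prod_{j=0}^{l-1}\prod_{m<m'}
\left(\frac{S_2(i(\beta_m-\beta_{m'})+(\La_m+\La_{m'}-j)\pi)}
{S_2(i(\beta_m-\beta_{m'})-(\La_m+\La_{m'}-j)\pi)}\right)^{d_{l-1-j}}.
\label{eq:E}
\end{align}
\end{prop}

\section{The difference equation in $\mu$}

Let $P_r$ be the space of symmetric polynomials in $a_1,\ldots,a_r$ of degree at
most $n$ in each variable, with $P_0=\C$ and $P_{-1}=0$. Then
$\dim P_r-\dim P_{r-1}=d_r$. Define $\ve_0,\ve_\infty:P_{r+1}\to P_r$ by taking
the coefficients of $a_{r+1}^0$ and $a_{r+1}^n$, respectively. For $A\in P_1$
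write $A_0=\ve_0A$ and $A_\infty=\ve_\infty A$. Given $A,B\in P_1$ and
$f\in P_r$, set
\[
\nabla_{A,B}f=\sum_{j=1}^{r+1}\Biggl(
A(a_j)\prod_{k\ne j}\frac{qa_j-q^{-1}a_k}{a_j-a_k}
-B(a_j)\prod_{k\ne j}\frac{q^{-1}a_j-qa_k}{a_j-a_k}\Biggr)
f(a_1,\ldots,\widehat{a_j},\ldots,a_{r+1}).
\]
This function is symmetric and has at most simple poles along $a_j=a_k$, so it is
a polynomial. It is $O(a_j^n)$ as $a_j\to\infty$. Hence $\nabla_{A,B}$ maps $P_r$
to $P_{r+1}$.

\begin{prop}\label{prop:eig}
The eigenvalues of $\ve_0\nabla_{A,B}$ and of $\ve_\infty\nabla_{A,B}$ on $P_r$
are, respectively,
\[
[r+1-j]_q\,(q^{-j}A_0-q^jB_0)\quad\text{and}\quad
[r+1-j]_q\,(q^jA_\infty-q^{-j}B_\infty)\qquad(0\le j\le r),
\]
the $j$-th being counted $d_j$ times.
\end{prop}

\begin{proof}
Putting $a_{r+1}=0$ in the definition gives, on $P_r$,
\[
\ve_0\nabla_{A,B}=(q^{-r}A_0-q^rB_0)\,\mathrm{id}+\nabla_{qA,\,q^{-1}B}\;\ve_0 .
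\]
The products $XY$ and $YX$ of two linear maps have the same nonzero eigenvalues,
with multiplicities. So the eigenvalues of the last term are those of
$\ve_0\nabla_{qA,q^{-1}B}$ on $P_{r-1}$, together with $d_r$ zeros. The first
claim follows by induction on $r$, since
$q^{\mp r}+q^{\pm(1-j)}[r-j]_q=q^{\mp j}[r+1-j]_q$. For $\ve_\infty$ the same
relation holds with $q^{-1},A_\infty,B_\infty$ in place of the displayed
$q,A_0,B_0$.
\end{proof}

To apply this to the integrals, put
\[
a_j=e^{2\pi\al_j/\rho},\qquad
\Delta=e^{-n\pi\tot\al/\rho}\prod_{j<k}\sh\frac\pi\rho(\al_k-\al_j),\qquad
p_L=w_L/\Delta .
\]
The function $e^{(n+l-1)\pi\tot\al/\rho}w_L$ is a skew-symmetric polynomial of
degree at most $n+l-2$ in each $a_j$. Dividing by the Vandermonde product, we see
that $p_L$ is a symmetric polynomial of degree less than $n$ in each $a_j$. Such
polynomials form the kernel of $\ve_\infty:P_l\to P_{l-1}$, which has dimension
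$d_l$. By Proposition \ref{prop:tri},
\begin{equation}\label{eq:bases}
\{p_L\}\text{ is a basis of }\ker\ve_\infty,\qquad
\{a_1\cdots a_l\,p_L\}\text{ is a basis of }\ker\ve_0 .
\end{equation}

Suppose that $\mu$ and $\mu+2\pi/\rho$ both lie in $\Sigma$, and define
\[
J:P_l\to\C^{d_l},\qquad J(p)=\bigl(I(\Delta p,\tilde w_{L'})\bigr)_{L'}.
\]
These integrals converge, because \eqref{eq:bound} holds with $\Delta p$ in place
of $g_L$ once its right side is multiplied by $\prod_j(1+|a_j|)$. The same is true
of each term of $\Delta\nabla f$ below. Let $\kappa=e^{i\la\mu}$, and let
$\nabla=\nabla_{A,B}:P_{l-1}\to P_l$ with
\[
A(e^{2\pi z/\rho})=e^{n\pi z/\rho}\prod_{m=1}^n\sh\frac\pi\rho(z-x_m),\qquad
B(e^{2\pi z/\rho})=\kappa\,e^{n\pi z/\rho}\prod_{m=1}^n\sh\frac\pi\rho(z-y_m).
\]

\begin{prop}\label{prop:stokes}
$J\nabla=0$.
\end{prop}

\begin{proof}
By symmetry the $l$ terms of $\nabla f$ contribute equally to $J(\nabla f)$, so we
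consider the term $j=l$. Fix real $\al_1,\ldots,\al_{l-1}$ and write $z=\al_l$.
Let $(x,y)$ run over the $n+l-1$ pairs $(x_m,y_m)$ and $(\al_k+h,\al_k-h)$, $k<l$.
Up to a factor independent of $z$, the integrand is
\begin{equation}\label{eq:exact}
e^{\mu z}\,\tilde w_{L'}\Biggl(
\prod_{(x,y)}\frac{\sh\frac\pi\rho(z-x)}{s(x-z)s(z-y)}
-\kappa\prod_{(x,y)}\frac{\sh\frac\pi\rho(z-y)}{s(x-z)s(z-y)}\Biggr).
\end{equation}
By \eqref{eq:s}, a factor of the first product equals
\[
u(z)=\frac{-i}{2\,s(x-z+\la i)\,s(z-y)},
\]
and the corresponding factor of the second equals $-u(z+\la i)$. Also,
$\tilde w_{L'}$ is multiplied by $(-1)^{n+l-1}$ under $z\to z+\la i$. So
\eqref{eq:exact} is $F(z)-F(z+\la i)$, where $F=e^{\mu z}\tilde w_{L'}\prod u$.
Since $\Im x>0>\Im y$, the function $F$ is holomorphic for $0\le\Im z\le\la$. It
decays exponentially there by the estimate just mentioned. The integral over $z$
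therefore vanishes by Cauchy's theorem.
\end{proof}

We compare $D$ with the following function, which has no zeros or poles in
$\Sigma$:
\[
G(\mu)=\prod_{j=0}^{l-1}\left(
\frac{S_2\bigl(\frac{\rho\la}{2\pi}\mu-(\La-j)\pi\bigr)}
{S_2\bigl(\frac{\rho\la}{2\pi}\mu+(\La-j)\pi\bigr)}\right)^{d_j}.
\]
Write $\doteq$ for equality up to a nonzero factor independent of $\mu$.

\begin{prop}\label{prop:diff}
If $\mu$ and $\mu+2\pi/\rho$ lie in $\Sigma$, then
$(D/G)(\mu+2\pi/\rho)\doteq(D/G)(\mu)$.
\end{prop}

\begin{proof}
We have $B_0=\kappa q^{-2\La}A_0$ and $B_\infty=\kappa q^{2\La}A_\infty$. By
continuity we may assume $\Im\mu\ne0$, so that $|\kappa|\ne1$. Proposition
\ref{prop:eig} with $r=l-1$ then shows that $\ve_0\nabla$ and $\ve_\infty\nabla$
are invertible, and that
\begin{equation}\label{eq:ratio}
\frac{\det(\ve_0\nabla)}{\det(\ve_\infty\nabla)}\doteq
\prod_{j=0}^{l-1}\left(\frac{1-\kappa q^{2(j-\La)}}{1-\kappa q^{-2(j-\La)}}
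\right)^{d_j}\doteq\frac{G(\mu+2\pi/\rho)}{G(\mu)}.
\end{equation}
The second step is the shift relation in \eqref{eq:Srel}.

Let $M_0,M_\infty$ be the determinants of the maps
\[
(J,\ve_0),\ (J,\ve_\infty):\ P_l\longrightarrow\C^{d_l}\oplus P_{l-1}
\]
in fixed bases. We put these maps in block triangular form in two ways. First,
complete the bases \eqref{eq:bases} by fixed preimages of the basis of $P_{l-1}$.
Multiplication of the integrand by $a_1\cdots a_l$ shifts $\mu$ by $2\pi/\rho$, so
\[
M_\infty\doteq D(\mu),\qquad M_0\doteq D(\mu+2\pi/\rho).
\]
Second, apply the injective map $\nabla$ to the basis of $P_{l-1}$ and complete
the result to a basis of $P_l$. Since $J\nabla=0$, this gives
\[
M_\infty=\delta\det(\ve_\infty\nabla),\qquad M_0=\delta\det(\ve_0\nabla)
\]
with one and the same factor $\delta=\delta(\mu)$. Hence
$D(\mu+2\pi/\rho)\det(\ve_\infty\nabla)\doteq D(\mu)\det(\ve_0\nabla)$, and
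\eqref{eq:ratio} gives the claim.
\end{proof}

\section{The determinant formula}

Propositions \ref{prop:asym} and \ref{prop:diff} together determine $D$.

\begin{thm}[Miwa--Takeyama]
For all $\rho,\la>0$, $\La_m<0$, $\beta_m\in\R$ and $\mu\in\Sigma$,
\begin{align*}
D(\mu)&=\frac{(q\tq)^{\binom n2N_2+N_1\La}}
{4^{n(n-1)N_1+\binom{n+1}2N_2}\,(l!)^{d_l}}
\prod_{m=1}^n\prod_{k=1}^l\left(
\frac{\sqrt{\rho\la}\;[k]_q[k]_{\tq}\,S_2(\pi)}
{S_2(k\pi)\,S_2((k-2\La_m-1)\pi)}\right)^{d_{l-k}}\\
&\quad\times\prod_{j=0}^{l-1}\left(
\frac{S_2\bigl(\frac{\rho\la}{2\pi}\mu-(\La-j)\pi\bigr)}
{S_2\bigl(\frac{\rho\la}{2\pi}\mu+(\La-j)\pi\bigr)}\right)^{d_j}E(\mu),
\end{align*}
where $E$ is given by \eqref{eq:E}, and $S_2(\pi)/S_2(k\pi)$ means $1$ for $k=1$.
\end{thm}

\begin{proof}
The claim is $D=cGE$. Assume first that \eqref{eq:generic} holds and that
$\rho/\la$ is irrational. The function $Q=D/(cGE)$ is holomorphic in $\Sigma$. As
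$\Im\mu\to+\infty$, \eqref{eq:Sasym} and \eqref{eq:count} give
\[
G(\mu)\sim\prod_{j=0}^{l-1}e^{(\mu-\omega)h(j-\La)d_j}
=e^{(\mu-\omega)h(nN_2-N_1\La)}.
\]
So $Q\to1$ on every vertical line, by Proposition \ref{prop:asym}. By
\eqref{eq:generic}, the width of $\Sigma$ exceeds both $2\pi/\rho$ and $2\pi/\la$.
Proposition \ref{prop:diff} gives $Q(\mu+2\pi/\rho)=CQ(\mu)$ with a constant $C$,
and the limit forces $C=1$. Thus $Q$ extends to an entire function of period
$2\pi/\rho$. By symmetry it also has period $2\pi/\la$. These periods are real and
incommensurable, so $Q$ is constant, and $Q=1$.

For the general case, fix the $\La_m$ and put $\nu=\rho\la\mu/2\pi$. The allowed
values of $(\rho,\la,\nu,\beta_1,\ldots,\beta_n)$ form the convex open set
\[
\rho,\la>0,\qquad \pi(l-1-\La)<\Re\nu<\rho+\la-\pi(l-1-\La)
\]
in $\R^2\times\C\times\R^n$. Both sides of the formula are real analytic on this
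set. On the right, every argument of $S_2$ in a denominator has positive real
part, and every one in a numerator has real part less than $\rho+\la$. On the
left, the integrands are holomorphic in the parameters in a complex neighbourhood
of any point of the set. By the uniformity in \eqref{eq:Sasym}, the bound
\eqref{eq:bound} persists there with an arbitrarily small change of exponents, so
the integrals are holomorphic too. We have shown that the two sides agree on a
dense subset of a nonempty open subset. Hence they agree everywhere.
\end{proof}

The expression printed in \cite[Theorem 6.1]{MT} is obtained by regrouping the
product over $k$ by means of
\[
\sum_{k=1}^ld_{l-k}=N_1,\qquad d_{l-k}=\sum_{j=k}^l\binom{n+l-j-2}{n-2}.
\]
The last binomial coefficient counts the $L$ with $l_m=j$, and is read as
$\delta_{jl}$ when $n=1$. The range considered in \cite{MT}, namely large
$\rho,\la$ and $\theta<\mu<2\pi/\la-\theta$, is contained in that of the theorem.

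\section*{Appendix\quad The double sine function}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts are standard; see \cite{JM} and \cite[Section 4]{N}. For
$\Re\rho,\Re\la>0$, the function $S_2(z|\rho,\la)$ is meromorphic in $z$ and
symmetric in $\rho,\la$. It vanishes exactly on $-\rho\Z_{\ge0}-\la\Z_{\ge0}$ and
has poles exactly on $\rho\Z_{\ge1}+\la\Z_{\ge1}$. It satisfies
\begin{equation}\label{eq:Srel}
\frac{S_2(z)}{S_2(z+\la)}=2\sin\frac{\pi z}\rho,\quad
S_2(z)S_2(-z)=-4\sin\frac{\pi z}\rho\sin\frac{\pi z}\la,\quad
S_2'(0)=\frac{2\pi}{\sqrt{\rho\la}}.
\end{equation}
For $0<\Re z<\Re(\rho+\la)$, small $\eta>0$ and either sign,
\[
S_2(z)=\exp\left(\pm b(z)+\int_{\R\pm i\eta}
\frac{e^{zt}\,dt}{t(e^{\rho t}-1)(e^{\la t}-1)}\right),
\]
where
\[
b(z)=\frac{\pi i}{2\rho\la}
\Bigl(z^2-(\rho+\la)z+\frac{\rho^2+3\rho\la+\la^2}6\Bigr).
\]
Together with the shift relation, this shows that $S_2$ is holomorphic in
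$(z,\rho,\la)$ for $\Re z<\Re(\rho+\la)$, and that $1/S_2$ is so for $\Re z>0$.
The integral is $O(e^{\mp\eta\Im z})$. Using the shift relation again, we get
\begin{equation}\label{eq:Sasym}
S_2(z)=e^{\pm b(z)}(1+o(1))\qquad(\Im z\to\pm\infty),
\end{equation}
uniformly for bounded $\Re z$ and locally uniformly in $(\rho,\la)$.

\end{document}
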